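# Complete Yukawa Corrections to Higgs Production in Models with Vector-Like Quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector-like quarks can leave the one-loop rate for $gg\to H$ almost unchanged even when their Yukawa couplings are large. We obtain the complete two-loop Yukawa correction to the Higgs–gluon coupling, in the heavy quark limit, for an arbitrary quark sector coupled to one Higgs doublet. The result is exact in the masses and mixings and also gives the couplings of gluons to any number of Higgs bosons. For one singlet top partner it completes and corrects the existing calculation, and reverses the sign of the shift for heavy partners. For any number of singlets we prove that the relative shift of the amplitude lies between $-\frac56\alpha T$ and $\frac16\alpha T$, where $T$ is the oblique parameter, and that both constants are optimal. We also solve models with any number of doublet partners. A custodial pair of doublets evades the bound and can raise the rate by a few percent with negligible $T$.

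## I. Introduction

Gluon fusion probes every colored particle whose mass depends on the Higgs field, including the top partners of composite and Little Higgs models. In the simplest such models the probe fails at one loop, because the partner loop compensates the reduced coupling of the top quark [1]. For heavy quarks, the first deviation from the Standard Model (SM) then comes from two-loop terms that grow with the Yukawa couplings.

In the SM these terms are known for single [2] and double [3] Higgs production, as are the full electroweak corrections to $gg\to H$ [4]. Dawson and Furlan [5] extended the Yukawa calculation to one singlet top partner, leaving out the diagrams in which the external Higgs boson changes the quark flavor. Their numerical results stayed below one percent in the region allowed by precision data. They noted that a larger effect would need a model that tolerates large mixing.

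More recently, the two-loop Yukawa running of the Higgs–gluon operator in the SM effective field theory (SMEFT) has been completed and applied to vector-like quarks [6]. The running fixes the logarithms at order $1/M_T^2$, but not the constant terms or higher powers. We know of no complete calculation for a model with mixed vector-like quarks.

Here we give that calculation for an arbitrary quark sector. We compute the gluon self-energy as a function of a background Higgs field, so that differentiation produces the flavor-changing diagrams together with the diagonal ones.

Section II describes the method. The general result, Eqs. (15) and (16), is in Section III, where we also recover the SM. Section IV treats any number of singlets, compares with Refs. [5, 6], and proves the bound in terms of $T$. Section V treats doublets.

## II. Calculation Techniques

### A. Low Energy Theorem

Let $\phi_a=(h,\phi^0,\phi^1,\phi^2)$ be the real components of the Higgs doublet, and collect all color triplet quarks in $\psi$:

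$$-\mathcal L=\bar\psi_L\Big(\hat M+\sum_aY_a\phi_a\Big)\psi_R+h.c. \tag{1}$$

The matrices are complex and restricted only by gauge invariance. We write $Y_H$, $Y_0$ and $Y_\pm$ for the couplings of $h$, $\phi^0$ and either charged component. The singular values of $M(h)=\hat M+hY_H$ are $m_i$, and

$$x_i=m_i^2,\qquad \kappa=\frac1{16\pi^2},\qquad \mathcal D=\frac{\partial}{\partial\ln h^2}.$$

As in Refs. [2, 5], we neglect the electroweak gauge couplings and the scalar self-coupling, so all four scalars are massless inside loops. Each quark is either heavy compared with $M_H$ or, like the $b$ quark, massless for all $h$. We consider the CP-even coupling, with which a $G\tilde G$ term does not interfere in the rate.

In the large mass expansion [7], the region where all loop momenta are hard gives a local operator. At leading power it can be computed for constant $h$, which is the low energy theorem [8]:

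$$\mathcal L_{\rm eff}=-\frac{\alpha_s}{24\pi}\,W(h)\,G^A_{\mu\nu}G^{A\mu\nu}. \tag{2}$$

The other regions do not contribute at this order. Let $\Pi_{L,R}$ project on the massless quarks. Differentiating $\Pi_LM=0$ along $h$, or along a gauge orbit, gives $\Pi_LY_a\Pi_R=0$. The massless quarks therefore have no Yukawa couplings among themselves. An $h$-dependent factor in their kinetic terms can be scaled away, with no Jacobian in dimensional regularization. Their remaining couplings to scalars have higher dimension, so soft loops cost powers of $M_H^2$.

Let $\bar v$ be the minimum of the effective potential, so that tadpoles vanish. Let $Z_H,Z_0,Z_\pm$ normalize the scalar kinetic terms at zero momentum. Gauge invariance gives $v^2\equiv(\sqrt2G_F)^{-1}=Z_\pm\bar v^2$ and $\Delta\rho=Z_\pm-Z_0$ [9]. Substituting $h=\bar v+H/\sqrt{Z_H}$ in Eq. (2), we find

$$\frac{\mathcal A_{gg\to H}}{\mathcal A^{1L}_{SM}}=-(1+\delta_3)\,\mathcal DW\big|_{h=\bar v},\qquad \delta_3=\tfrac12(Z_\pm-Z_H). \tag{3}$$

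We work in $d=4-2\epsilon$ dimensions, drop a factor $\Gamma(1+\epsilon)(4\pi\mu^2)^\epsilon$ per loop, and measure masses in units of $\mu$. The bare one-loop term is $W_0^{(1)}=\sum_i'x_i^{-\epsilon}/\epsilon$, where a prime restricts a sum to massive quarks.

### B. Two-loop integrals in a constant field

The scalars are colorless, so we may use a constant Abelian field $F_{\mu\nu}$ and replace $\mathcal F=F_{\mu\nu}F_{\mu\nu}$ by $g_s^2G^2/2$ at the end. In Euclidean space $\mathcal L_E=\frac\kappa3\mathcal FW$. With $\Gamma_a=Y_aP_R+Y_a^\dagger P_L$ and the massless scalar propagator $P(z)$, the two-loop term is

$$\mathcal L_E^{(2)}=\frac12\sum_a\int d^dz\,P(z)\,{\rm tr}\big[\Gamma_aS(z)\Gamma_aS(-z)\big]. \tag{4}$$

Up to a phase that cancels in Eq. (4), the quark propagator is [10]

$$
\begin{aligned}
S_i(z)&=\int_0^\infty ds\,e^{-sx_i}\,(m_i+\gamma\cdot V_s)\,e^{s\Sigma}K_s,\qquad \Sigma=-\tfrac i2\gamma_\mu\gamma_\nu F_{\mu\nu},\\
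V_s&=\frac z{2s}-\frac i2Fz-\frac s6F^2z+\dots,\qquad
K_s=K_s^0\Big[1-\frac{s^2\mathcal F+s(Fz)^2}{12}+\dots\Big],
\end{aligned}\tag{5}
$$

where $K^0_s=(4\pi s)^{-d/2}e^{-z^2/4s}$. We take $\gamma_5$ to anticommute. Traces with a single $\gamma_5$ contribute only to $F\tilde F$.

Two structures remain in the mass basis. We average over the direction of $z$ and use

$${\rm tr}\,\Sigma^2=2\mathcal F,\qquad \gamma_\mu\Sigma\gamma_\mu=(d-4)\Sigma,\qquad {\rm tr}[\gamma_\mu\gamma_\nu\Sigma]=4iF_{\mu\nu}.$$

The coefficient of ${\rm Re}(Y_{ij}Y_{ji})m_im_j$ is, at order $\mathcal F$,

$${\rm tr}\big[e^{(s+t)\Sigma}\big]K_sK_t\to4\mathcal FK^0_sK^0_t\Big[\frac{s^2+t^2+3st}6-\frac{(s+t)z^2}{12d}\Big]. \tag{6}$$

The coefficient of $-|Y_{ij}|^2$ is $K_sK_t$ times ${\rm tr}[\gamma\cdot V_s\,e^{s\Sigma}\,\gamma\cdot V_t\,e^{t\Sigma}]$. This trace equals

$$\frac{z^2}{st}\Big\{1+\mathcal F\Big[\frac{s^2+t^2-3st}{3d}-\frac{(s-t)^2}d+\Big(\frac{s^2+t^2}4+\frac{d-4}{2d}st\Big)\Big]\Big\},$$

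where the three terms in the square bracket contain zero, one and two powers of $\Sigma$. After multiplication by $K_sK_t$, the order $\mathcal F$ term is

$$\mathcal FK^0_sK^0_t\,\frac{z^2}{st}\Big[\frac{d-4}{6d}(s^2+t^2)+\frac{d-2}{2d}st-\frac{(s+t)z^2}{12d}\Big]. \tag{7}$$

Now write $P=\int_0^\infty du\,K^0_u$. With $U=st+tu+us$ and $\omega=stu/U$,

$$\int d^dz\,K^0_sK^0_tK^0_u\,\{1,z^2,z^4\}=(4\pi)^{-d}U^{-d/2}\{1,\,2d\omega,\,4d(d+2)\omega^2\}.$$

The $u$ integrals are Euler beta functions, and they leave

$$
\begin{aligned}
W_0^{(2)}=\frac{\kappa}{\Gamma(1+\epsilon)^2}\sum_{a,ij}\int ds\,dt\,e^{-sx_i-tx_j}(st)^{\epsilon-1}\Big\{&\frac{|Y_{a,ij}|^2}{2-\epsilon}\Big[\frac\epsilon{1-\epsilon}-\frac{st}{(s+t)^2}\Big]\\
+{\rm Re}(Y_{a,ij}Y_{a,ji})\,m_im_j&\Big[\frac{s+t}{1-\epsilon}+\frac{st}{(2-\epsilon)(s+t)}\Big]\Big\}.
\end{aligned}\tag{8}
$$

The first term in each bracket factorizes into gamma functions. For the second we use

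$$\int ds\,dt\,\frac{e^{-sx-ty}(st)^\epsilon}{(s+t)^k}=\Gamma(2+2\epsilon-k)\int_0^1d\xi\,\frac{(\xi\bar\xi)^\epsilon}{\Delta^{2+2\epsilon-k}},$$

with $\bar\xi=1-\xi$ and $\Delta=\xi x+\bar\xi y$. The coefficients of $\kappa|Y_{ij}|^2$ and $\kappa\,{\rm Re}(Y_{ij}Y_{ji})m_im_j$ are then

$$
\begin{aligned}
f_0(x,y)&=\frac1{4\epsilon}+\frac58-\frac{x\ln y-y\ln x}{2(x-y)},\\
b_0(x,y)&=\Big(\frac1\epsilon+1-\ln xy\Big)\frac{x+y}{xy}+\frac{\ln(x/y)}{2(x-y)}.
\end{aligned}\tag{9}
$$

These two functions agree with the mixed self-energy found in Ref. [5] from Feynman diagrams. If one quark is massless, the $b_0$ term is absent and the factorized integral is scaleless, so that

$$f_0(x,0)=-\frac1{4\epsilon}-\frac18+\frac12\ln x. \tag{10}$$

### C. Renormalization

We renormalize the whole matrix $M(h)$ in the $\overline{\rm MS}$ scheme. The scalar field renormalization cancels in the product $hY_H$, and the counterterm is [11]

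$$\delta M=\frac\kappa\epsilon\sum_a\Big[\tfrac14\big(Y_aY_a^\dagger M+MY_a^\dagger Y_a\big)+Y_aM^\dagger Y_a\Big]. \tag{11}$$

It shifts $W$ by $-2\sum_i'x_i^{-\epsilon}\,{\rm Re}\,\delta M_{ii}/m_i$. The eigenvectors of $M$ depend on $h$, so the derivative of this term includes the off-diagonal counterterms.

The poles of $b_0$ cancel against this shift. The pole multiplying $|Y_{ij}|^2$ becomes $\frac14-1$ for two massive quarks and $-\frac14-\frac12$ when one is massless. The total pole is thus $-\frac{3\kappa}{4\epsilon}\sum_a{\rm Tr}\,Y_a^\dagger Y_a$. It does not depend on $h$ and is absorbed in the strong coupling.

For the scalar self-energies we introduce

$$G_L=(MM^\dagger+Q)^{-1},\qquad G_R=(M^\dagger M+Q)^{-1},\qquad G_M=G_RM^\dagger,$$

where $Q$ is a squared Euclidean momentum. With $k'=k+p$ and $N_C=3$, $Z_a-1$ is the coefficient of $p^2$ in

$$4N_C\int\frac{d^dk}{(2\pi)^d}\,{\rm Re\,Tr}\big[Y_aG_M(k^2)Y_aG_M(k'^2)-k\cdot k'\,Y_a^\dagger G_L(k^2)Y_aG_R(k'^2)\big]. \tag{12}$$

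In the mass basis this is

$$Z_a=1-4\kappa N_C\sum_{ij}\int_0^1d\xi\,\xi\bar\xi\Big[|Y_{a,ij}|^2\Big(3\ln\Delta_{ij}+1-\frac3\epsilon\Big)+\frac{{\rm Re}(Y_{a,ij}Y_{a,ji})m_im_j}{\Delta_{ij}}\Big], \tag{13}$$

with $\Delta_{ij}=\xi x_i+\bar\xi x_j$. Since ${\rm Tr}\,Y_a^\dagger Y_a$ is the same for all $a$, both $\delta_3$ and $\Delta\rho$ are finite and independent of $\mu$.

Differences of self-energies can also be expanded directly in four dimensions. If a dot denotes $d/dQ$, the coefficients of $p^2$ are

$$
\begin{aligned}
\int\frac{d^4k}{(2\pi)^4}A(k^2)B(k'^2)&\to-\frac\kappa2\int_0^\infty dQ\,Q^2\dot A\dot B,\\
\int\frac{d^4k}{(2\pi)^4}\,k\cdot k'A(k^2)B(k'^2)&\to\frac\kappa2\int_0^\infty dQ\,A\,\frac{d}{dQ}\big(Q^3\dot B\big).
\end{aligned}\tag{14}
$$

## III. Results

### A. General quark sector

Adding the counterterm to Eqs. (9) and (10) gives $W=-\sum_i'\ln x_i+W^{(2)}$, with

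$$\boxed{W^{(2)}=\kappa\sum_a\Big[\sum_{ij}|Y_{a,ij}|^2f(x_i,x_j)+{\sum_{ij}}'\,{\rm Re}(Y_{a,ij}Y_{a,ji})\,m_im_j\,b(x_i,x_j)\Big]} \tag{15}$$

and

$$
\begin{aligned}
f(x,y)&=\frac58+\frac{x\ln x-y\ln y}{2(x-y)},\qquad f(x,0)=f(0,x)=\ln x-\frac18,\\
b(x,y)&=\frac{1-\ln y}x+\frac{1-\ln x}y+\frac{\ln(x/y)}{2(x-y)}.
\end{aligned}\tag{16}
$$

The masses and the mass-basis couplings are both functions of $h$. Equations (3), (13) and (15) determine the amplitude for every model of the form (1), in terms of $\overline{\rm MS}$ parameters.

The value $f(x,0)$ is not the limit of $f(x,y)$ as $y\to0$. The limit exceeds it by $\frac34-\frac12\ln x$, which is the wave function correction of the light quark. That term belongs to the light quark loop, which drops out when the light mass is far below $M_H$.

The derivative is easier to take in a basis-independent form. We write each logarithm in Eq. (16) as an integral over $Q$ with a cutoff $\Lambda^2\to\infty$. Up to an $h$-independent constant,

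$$
\begin{aligned}
W^{(2)}=\kappa\sum_a{\rm Re\,Tr}\Big\{\int_0^{\Lambda^2}\!dQ\Big[&-\frac Q2Y_a^\dagger G_LY_aG_R-\frac12\big(Y_a^\dagger\Pi_LY_aG_R+Y_a^\dagger G_LY_a\Pi_R\big)\\
&+\frac12Y_aG_MY_aG_M+2Y_aM^+Y_aG_M\Big]\\
+\big(\ln\Lambda-\tfrac34\big)\big(Y_a^\dagger\Pi_LY_a&+Y_a\Pi_RY_a^\dagger\big)+2(1-\ln\Lambda^2)Y_aM^+Y_aM^\dagger\Big\},
\end{aligned}\tag{17}
$$

where $M^+=G_M(Q\to0)$ is the pseudo-inverse of $M$.

The scale dependence provides a check. Combining the explicit logarithms of Eq. (16) with $dM/d\ln\mu=2\epsilon\,\delta M$ gives, for $n_h$ massive quarks,

$$\frac{dW}{d\ln\mu}=2n_h-3\kappa\sum_a{\rm Tr}\,Y_a^\dagger Y_a .$$

This is independent of $h$, so the amplitude is independent of $\mu$. The second term reproduces the Yukawa term of the two-loop QCD beta function [11].

Suppose now that the product of the nonzero masses is proportional to $h$, as it is in all the models below. The one-loop term is then $-\ln h^2$ up to a constant, as in the SM, and

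$$
\begin{aligned}
\mathcal L_{\rm eff}&=\frac{\alpha_s}{12\pi}G^2\sum_{n\ge1}\frac{(-1)^{n-1}}n(1+K_n)\frac{H^n}{v^n},\\
K_n&=n\delta_3+\frac{(-h)^n}{2(n-1)!}\frac{\partial^nW^{(2)}}{\partial h^n}.
\end{aligned}\tag{18}
$$

The correction to $gg\to H$ is $K_Y\equiv K_1=\delta_3-\mathcal DW^{(2)}$. At this order it does not depend on the scheme used for the masses and mixing angles. For $n\geq2$, Eq. (18) gives the contact vertices, and diagrams with Higgs self-interactions must be added separately.

### B. Standard Model

Let $y_t=m_t/v$. Each of the four scalars has one coupling of modulus $y_t$, and the $b(x,y)$ terms cancel between $H$ and $\phi^0$. Hence

$$W^{(2)}=2\kappa y_t^2\big[f(m_t^2,m_t^2)+f(m_t^2,0)\big]=\kappa y_t^2(2+3\ln m_t^2),\qquad \delta_3=\tfrac76N_C\kappa y_t^2 .$$

This gives $K_Y^{SM}=\frac12\kappa y_t^2$ and $K_2^{SM}=4\kappa y_t^2$, in agreement with Refs. [2] and [3].

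## IV. Singlet Top Partners

### A. The Model

We add any number of vector-like singlets of charge $\frac23$. After the gauge-invariant masses are diagonalized,

$$-\mathcal L=\sum_{k\ge0}\lambda_k\,\bar q_L\tilde\Phi\,U_{kR}+\sum_{k\ge1}M_k\bar U_{kL}U_{kR}+h.c.,$$

with $M_0=0$ and $\lambda_0\ne0$. Let $e$ and $e_b$ be the unit vectors along the two components of $q_L$, and let $\nu^\dagger$ have entries $\lambda_kh/\sqrt2$. Then

$$hY_H=e\nu^\dagger,\qquad Y_0=\pm iY_H,\qquad hY_\pm=e_b\nu^\dagger,$$

the last up to a phase. Only one row of the mass matrix depends on $h$, so its determinant is proportional to $h$.

Since $M^\dagger M=\nu\nu^\dagger+{\rm diag}(M_k^2)$, all the propagators we need follow from one function. Define

$$\sigma(Q)=\sum_k\frac{|\nu_k|^2}{Q+M_k^2},\qquad g=\frac\sigma{1+\sigma},\qquad R=\frac{1-g}Q. \tag{19}$$

Inverting the rank-one perturbation gives $\nu^\dagger G_R\nu=\nu^\dagger G_Me=g$ and $e^\dagger G_Le=R$. Let $w_i\ge0$ be the doublet fraction of the $i$th left-handed mass eigenstate, so that $\sum_iw_i=1$. Then

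$$R=\sum_i\frac{w_i}{Q+x_i},\qquad g=\sum_i\frac{w_ix_i}{Q+x_i},\qquad \mathcal Dg=g(1-g). \tag{20}$$

The last relation holds because $\sigma\propto h^2$. It accounts for the change of all masses and mixing angles with $h$.

### B. Results for any number of singlets

In Eq. (17), the terms with two factors of $Y_a$ and no $Y_a^\dagger$ cancel between $H$ and $\phi^0$. The terms outside the integral do not depend on $h$. The neutral scalars contribute $-g(1-g)/h^2$ to the integrand and the charged ones contribute $-2g/h^2$. Therefore

$$W^{(2)}=\frac\kappa{h^2}\int_0^{\Lambda^2}dQ\,(g^2-3g)+{\rm const}. \tag{21}$$

We define

$$I_n=\int_0^\infty dQ\,g^n,\qquad J=\int_0^\infty dQ\,Q^2\dot g^2 .$$

Equation (20) then gives

$$\mathcal DW^{(2)}=\frac{\kappa}{v^2}(4I_2-2I_3),\qquad \mathcal D^2W^{(2)}=\frac\kappa{v^2}(4I_2-12I_3+6I_4).$$

From Eq. (12), the $H$ and $\phi^0$ self-energies differ from the charged one by

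$$\frac{4N_C}{h^2}\int\frac{d^4k}{(2\pi)^4}\,g(k^2)g(k'^2)\Big[\pm1+\frac{k\cdot k'}{k^2}\Big],$$

with the upper sign for $H$. Equation (14) and an integration by parts give

$$\delta_3=\frac{\kappa N_C}{v^2}\Big(2J+\frac{I_2}2\Big),\qquad \Delta\rho=\frac{\kappa N_C}{v^2}I_2. \tag{22}$$

For $N_C=3$ the complete corrections are therefore

$$\boxed{K_Y=\frac\kappa{v^2}\Big(6J-\frac52I_2+2I_3\Big)},\qquad K_2=\frac\kappa{v^2}\big(12J+7I_2-22I_3+12I_4\big). \tag{23}$$

### C. One singlet and comparison with earlier work

Set $w=\sin^2\theta_L$, $\bar w=1-w$, $a=M_T/m_t$ and $L=\ln a^2$. The integrals are elementary:

$$
\begin{aligned}
\frac{I_2}{m_t^2}&=\bar w^2+w^2a^2+\frac{2w\bar wa^2L}{a^2-1},\\
\frac{J}{m_t^2}&=\frac{\bar w^2+w^2a^2}3+2w\bar wa^2\,\frac{a^4-1-2a^2L}{(a^2-1)^3},\\
\frac{I_3}{m_t^2}&=\frac{\bar w^3+w^3a^2}2+3w\bar wa^2\Big[\frac{\bar w-w}{a^2-1}+\frac{(wa^2-\bar w)L}{(a^2-1)^2}\Big].
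\end{aligned}\tag{24}
$$

With these, $\Delta\rho$ is the known result [12] and $\delta_3$ agrees with Ref. [5]. The full correction is

$$
\begin{aligned}
K_Y=\kappa y_t^2\Big\{&\bar w^3+w^3a^2-\frac{\bar w^2+w^2a^2}2\\
&+w\bar wa^2\Big[\frac{12(a^4-1-2a^2L)}{(a^2-1)^3}+\frac{6(\bar w-w)-5L}{a^2-1}+\frac{6(wa^2-\bar w)L}{(a^2-1)^2}\Big]\Big\}.
\end{aligned}\tag{25}
$$

For a heavy partner with fixed Yukawa couplings, $wa^2$ stays fixed and

$$K_Y=\kappa y_t^2\Big[\frac12+w(16-5L)-\frac12w^2a^2+\mathcal O(L/a^4)\Big]. \tag{26}$$

Ref. [5] has $w(15+2L)$ in place of $w(16-5L)$, so the two shifts have opposite signs for $M_T\gtrsim5m_t$.

The difference has two sources. First, the omitted flavor-changing diagrams are of the same order in $w$ as those retained. Second, the charged Goldstone couplings scale as $\cos\theta_L$ and $\sin\theta_L$, whereas Ref. [5] rescales them like the diagonal neutral couplings. For example, Eq. (11) makes the pole of $\delta m_t/m_t$ proportional to $3\bar w+w(a^2+2)$, where Ref. [5] has $3\bar w+w(a^2+1)$.

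Two independent tests support Eq. (25). The first is the limit $M_T=m_t$. Here $\theta_L$ can be rotated away, leaving the SM and a quark that does not couple to the Higgs field. Equation (25) gives $\frac12\kappa y_t^2$ for every $\theta_L$, as it must. The result of Ref. [5] becomes $\frac12\kappa y_t^2(3-2\cos4\theta_L)$.

The second test is the logarithm, which is fixed by the SMEFT. In the Warsaw basis, with $Y=\sqrt2y_t$ and $C_{\rm kin}=C_{H\Box}-C_{HD}/4$, the normalized amplitude is

$$1+v^2\big(C_{\rm kin}-C_{tH}/Y+12\pi C_{HG}/\alpha_s\big).$$

Let a prime denote $\kappa^{-1}d/d\ln\mu$. The relevant one-loop [13] and two-loop [6] terms are

$$
\begin{aligned}
C_{\rm kin}'&=-18Y^2C^{(3)}_{Hq},\\
(C_{tH}/Y)'&=Y^2\big(21C_{tH}/Y-2C^{(1)}_{Hq}-12C^{(3)}_{Hq}+2C_{Ht}\big),\\
C_{HG}'&=6Y^2C_{HG}-4g_sYC_{tG}+\kappa g_s^2\big[3YC_{tH}+Y^2\big(C^{(1)}_{Hq}-3C^{(3)}_{Hq}-C_{Ht}\big)\big].
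\end{aligned}\tag{27}
$$

Integrating out the singlet gives $C_{Ht}=0$ and [1, 14]

$$C_{tH}/Y=2C^{(1)}_{Hq}=-2C^{(3)}_{Hq}=12\pi C_{HG}/\alpha_s=w/v^2 .$$

It also gives the top quark the standard one-loop anomalous moment $\kappa|\lambda_1|^2m_t^2/(6M_T^2)$, which corresponds to $C_{tG}=-\kappa g_sYw/(12v^2)$. The three terms in the amplitude then run at the total rate $(9-26+22)Y^2w=5Y^2w$. Running from $M_T$ down to $m_t$ produces $-5\kappa y_t^2wL$, as in Eq. (26).

### D. Phenomenology: a bound from the $T$ parameter

The partner contribution to $T$ is

$$\alpha T=\Delta\rho-3\kappa y_t^2=\frac{3\kappa}{v^2}(I_2-m_t^2).$$

Suppose only that the top quark is the lightest of the mixed states. Then, for any number of singlets and any masses and mixings,

$$\boxed{-\frac56\,\alpha T\;\le\;K_Y-K_Y^{SM}\;\le\;\frac16\,\alpha T.} \tag{28}$$

To prove this, we combine denominators in Eq. (20):

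$$\{I_2,\,J\}=\sum_{ij}w_iw_jx_ix_j\int_0^1\frac{d\xi}{\Delta_{ij}}\,\{1,\,2\xi\bar\xi\}. \tag{29}$$

For the upper bound, note that $1-6\xi\bar\xi=\frac12\partial_\xi^2(\xi\bar\xi)^2$. Two integrations by parts give

$$I_2-3J=\sum_{ij}w_iw_jx_ix_j(x_i-x_j)^2\int_0^1d\xi\,\frac{(\xi\bar\xi)^2}{\Delta_{ij}^3}\ge0 .$$

Next put $g_i=x_i/(Q+x_i)$. By concavity, $-Q\dot g=\sum_iw_ig_i(1-g_i)\le g(1-g)$. Hence

$$I_2=-2\int_0^\infty dQ\,Qg\dot g\le2(I_2-I_3),$$

so that $2I_3\le I_2$. These two inequalities and Eq. (23) give $K_Y\le\kappa I_2/(2v^2)$, which is the upper bound.

For the lower bound, $x_ix_j/\Delta_{ij}\ge\min(x_i,x_j)\ge m_t^2$, so Eq. (29) gives $J\ge m_t^2/3$. Also $g\ge m_t^2/(Q+m_t^2)$, so $I_3\ge m_t^2/2$. Thus $K_Y\ge\kappa(3m_t^2-\frac52I_2)/v^2$, which is the lower bound.

Neither constant can be improved. The upper one is attained by one singlet with $w=1$. For the lower one, Eqs. (24) and (26) give

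$$\frac{K_Y-K_Y^{SM}}{\alpha T}\simeq\frac{16-5L-wa^2/2}{3(2L-2+wa^2)},$$

which tends to $-\frac56$ as $M_T\to\infty$ at fixed $wa^2$.

If $T<0.2$, the two-loop shift of the amplitude lies between $-0.13\%$ and $+0.03\%$. The qualitative conclusion of Ref. [5] therefore survives, and it holds for every singlet model.

## V. Doublet Top Partners

### A. The Model

We now couple $t_R$ to any number of doublets $\psi_k$ of hypercharge $\frac16$ and $\chi_l$ of hypercharge $\frac76$:

$$-\mathcal L=\sum_{k\ge0}\lambda_k\bar\psi_{kL}\tilde\Phi\,t_R+\sum_l\lambda'_l\bar\chi_{lL}\Phi\,t_R+\text{vector-like masses}+h.c.$$

Here $\psi_0$ is the SM doublet, and we set $m_0^2=|\lambda_0|^2h^2/2$. The vector $e$ now points along $t_R$, and $\nu$ collects all the couplings multiplied by $h/\sqrt2$. Only one column of the mass matrix depends on $h$.

Equations (19) and (20) still hold, with $w_i$ the $t_R$ fraction of each eigenstate. We split $\sigma=\sigma_{1/6}+\sigma_{7/6}$ by hypercharge and define $\tau=\sigma_{1/6}-\sigma_{7/6}$.

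The neutral couplings are $hY_H=\nu e^\dagger$ and $hY_0=\pm i\tilde\nu e^\dagger$, where $\tilde\nu$ is $\nu$ with the sign of the $\chi$ entries reversed. The same rank-one inversion gives

$$
\begin{gathered}
e^\dagger G_Re=R,\qquad \nu^\dagger G_L\nu=e^\dagger G_M\nu=g,\\
\tilde\nu^\dagger G_L\tilde\nu=\sigma-\tau^2(1-g),\qquad e^\dagger G_M\tilde\nu=\tau(1-g).
\end{gathered}
$$

The charged scalars connect $t_R$ to unmixed states of charge $-\frac13$ and $\frac53$. For them $h^2Y_\pm^\dagger G_LY_\pm=\sigma\,ee^\dagger$, and the $G_M$ terms vanish.

### B. Results

At $Q=0$ both $g$ and $\tau(1-g)$ equal one. The four terms in the integrand of Eq. (17), multiplied by $h^2$, are then

$$-2g+\tfrac12g^2+\tfrac12\tau^2(1-g)^2,\qquad -m_0^2R,\qquad \tfrac12g^2-\tfrac12\tau^2(1-g)^2,\qquad 4\sigma_{7/6}(1-g).$$

Their sum is $g^2+(\eta-2)g$, where $\eta=(4\sigma_{7/6}-m_0^2/Q)/\sigma$ does not depend on $h$. The terms outside the integral are again constant. Differentiating with Eq. (20), and using Eqs. (12) and (14) for the self-energies, we obtain

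$$K_Y=\frac\kappa{v^2}\int_0^\infty dQ\Big\{N_C\Big[Q^2\dot g^2-\sigma g\frac d{dQ}(Q^3\dot R)\Big]-(3-\eta)g^2+2g^3\Big\}, \tag{30}$$

$$\Delta\rho=-\frac{2\kappa N_C}{v^2}\int_0^\infty dQ\Big[Q^2\dot u^2+\tau u\frac d{dQ}(Q^3\dot R)\Big],\qquad u=\tau(1-g). \tag{31}$$

The term proportional to $N_C$ in Eq. (30) is $\delta_3$. All integrands are rational functions of $Q$.

Consider one heavy doublet of each hypercharge, with a common mass $M_D$. Then $\sigma=m_0^2/Q+m_1^2/(Q+M_D^2)$. Let $\zeta$ be the fraction of $m_1^2$ that comes from $\chi$. Only two states, $t$ and $T$, overlap with $t_R$. With $w=\sin^2\theta_R$,

$$M_D^2=\bar wM_T^2+wm_t^2,\qquad m_0^2=\frac{m_t^2M_T^2}{M_D^2},\qquad m_1^2=\frac{w\bar w(M_T^2-m_t^2)^2}{M_D^2}.$$

The integrals of Eq. (24) apply unchanged, and $\eta g^2=4\zeta g^2-(1+4\zeta)m_0^2gR$. Taking $\delta_3$ from Eq. (13), we find

$$
\begin{aligned}
K_Y&=\delta_3+\frac\kappa{v^2}\Big\{(4\zeta-3)I_2+2I_3-(1+4\zeta)m_0^2\Big[\bar w^2+w^2+w\bar w\frac{a^2+1}{a^2-1}L\Big]\Big\},\\
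\delta_3&=\frac{\kappa N_C}{v^2}\Big\{J+\sum_iw_i\Big[\sum_jw_jx_j\,\ell(x_i,x_j)-m_0^2\,\ell(x_i,0)-m_1^2\,\ell(x_i,M_D^2)\Big]\Big\},
\end{aligned}\tag{32}
$$

where $\ell(x,y)=6\int_0^1d\xi\,\xi\bar\xi\ln(\xi x+\bar\xi y)$.

For a heavy partner we use $\ell(x,x)=\ln x$ and $\ell(x,y)\simeq\ln y-\frac56+2x/y$ for $x\ll y$. This gives

$$\delta_3\simeq\kappa N_Cy_t^2\Big[\tfrac76+w\big(2L-\tfrac13\big)+\tfrac43w^2a^2\Big],$$

and therefore

$$K_Y\simeq\kappa y_t^2\Big\{\frac12+w\big[(4\zeta-1)L+9-4\zeta\big]+(1+4\zeta)w^2a^2\Big\}. \tag{33}$$

The values $\zeta=0$ and $\zeta=1$ describe a single $(T,B)$ and a single $(X,T)$ doublet.

Equation (27) checks the logarithm at $\zeta=0$. Compared with the singlet, the $C_{Hq}$ vanish, $C_{Ht}=-w/v^2$, and $C_{tG}$ doubles. The running rate becomes $(0-19+20)Y^2w$, which yields the term $-wL$.

### C. Phenomenology

The choice $\zeta=\frac12$ is the degenerate bidoublet, whose custodial symmetry is known to permit large mixing [15]. In this case $\tau=m_0^2/Q$ and $u=m_0^2R$. An integration by parts reduces Eq. (31) to

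$$\Delta\rho=\frac{\kappa N_Cm_0^4}{v^2}\int_0^\infty dQ\,R^2=\kappa N_Cy_t^2\,\frac{\bar w^2+w^2/a^2+2w\bar wL/(a^2-1)}{(\bar w+w/a^2)^2}. \tag{34}$$

For a heavy partner,

$$\alpha T\simeq6\kappa y_t^2\,\frac{w(L-1)}{a^2},\qquad K_Y-K_Y^{SM}\simeq\kappa y_t^2\big[w(7+L)+3w^2a^2\big]. \tag{35}$$

At fixed Yukawa couplings, $T$ falls as $M_T^{-4}$ while the shift in $K_Y$ falls only as $M_T^{-2}$. No bound like Eq. (28) can therefore hold for doublets.

As an example, take $M_T=2$ TeV and $\sin^2\theta_R=0.1$. Equations (32) and (34) give $K_Y-K_Y^{SM}\simeq1.6\%$ and $\alpha T\simeq6\times10^{-5}$. The corresponding increase in the rate is about $3\%$. The one-loop finite-mass shift of the amplitude is only $-7wM_H^2/(120m_t^2)\simeq-0.3\%$, so the two-loop term dominates.

This point has $\lambda_1=\lambda'_1\simeq2.6$, so higher orders may change the number appreciably. It also has a top Yukawa coupling $10\%$ below the SM value. We have not performed a global fit, which would have to include that coupling, $S$ and $Z\to b\bar b$.

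## VI. Conclusions

We have obtained the two-loop Yukawa correction to the Higgs–gluon couplings for an arbitrary quark sector, including all flavor-changing diagrams and the effects of massless quarks. The result reproduces the SM corrections to single and double Higgs production and the logarithms predicted by the two-loop SMEFT running. For one singlet, Eq. (25) replaces the earlier formula.

In singlet models the $T$ parameter bounds the correction at the per mille level, whatever the number of partners. In the custodial doublet model it does not, and the two-loop term can be the leading new effect in gluon fusion.

Our results hold at leading order in $\alpha_s$ and neglect two-loop terms suppressed by $M_H^2/m_t^2$ or $M_W^2/m_t^2$. The one-loop finite-mass effects and the light-quark electroweak corrections [4] must be added separately.
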